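\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Kontsevich periodicity conjecture\\ over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an associative ring with $1$, and let $J$ be the partially defined map on $M_3(R)$ that inverts a matrix, inverts each entry of the result, and transposes. Kontsevich conjectured, and Iyudu and Shkarin proved, that $J^3(M)$ differs from $M$ only by invertible diagonal factors on the left and on the right.

We give a short, self-contained proof of this theorem, with closed formulas for both factors. It rests on the fact that a $3\times 3$ matrix with zero diagonal and zero row and column sums is determined by one entry. The same argument yields the domains of all powers of $J$.
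\end{abstract}

\section{Introduction}

Over a field, the columns of a $3\times 6$ matrix $(I\,|\,M)$ represent six points of the projective plane. Rescaling the points and the coordinate axes multiplies $M$ on both sides by diagonal matrices. Inverting $M$ exchanges the two triples of points, and inverting its entries is the Cremona transformation centred at the first triple. Both operations still make sense when the entries do not commute, and Kontsevich predicted that a Coxeter-type relation between them survives.

\medskip

{\bf Conjecture} (Kontsevich \cite[Section 3, Conjecture 1]{K}). {\it For a $3\times 3$ matrix of free noncommuting variables, the composition of matrix inversion, entrywise inversion and transposition has cube equal to the identity, up to left and right multiplication by diagonal matrices of noncommutative rational functions.}

\medskip

For complex matrices, Korepanov \cite{Kor} solved the dynamics of the two inversions explicitly by means of determinants and cofactors, which are not available over a general ring. The conjecture, which dates from about 1996, was proved by Iyudu and Shkarin \cite{IS}, for every ring. We know of no other proof. They normalise the first row and column to consist of ones, and compute the resulting four-variable map, its inverse and its square as rational expressions. They then show that the square is conjugate to the inverse. A separate computation establishes the invertibility of the expressions that occur.

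Our proof uses no normalisation, and never expresses the entries of an inverse matrix through those of the original one. Instead we write down a product of four matrices, two of them diagonal, and check that it is the identity. The invertibility of the diagonal factors comes out of the same identity. No result of \cite{IS} is used, but we owe two ideas to that paper. One is to compare iterates in opposite directions instead of computing the cube. The other is the shape of our diagonal entries, which was suggested by the conjugating element found there (see the remark in Section~\ref{sec:main}).

We keep the notation of \cite{IS}. Throughout, $R$ is an associative ring with $1$, and \emph{invertible} means having a two-sided inverse. Invertible elements of $R$ are called \emph{units}. Put
$$
J_1(M)=M^{-1},\qquad J_2(M)_{jk}=(M_{kj})^{-1}.
$$
These are involutions of the set of invertible matrices and of the set of matrices with unit entries, respectively. Let $J=J_2\circ J_1$ and $J^{-1}=J_1\circ J_2$. A composition is defined exactly when each of its steps is. For instance, $M\in\dom(J)$ means that $M$ is invertible and $M^{-1}$ has unit entries.

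\begin{theorem}[Iyudu--Shkarin]\label{main}
Let $R$ be any associative ring with $1$, and let $M\in M_3(R)$ lie in $\dom(J^3)$. Then $J^3(M)=D_1^{-1}MD_2$ for some invertible diagonal matrices $D_1,D_2\in M_3(R)$.
\end{theorem}

We also recover the confinement of singularities proved in \cite{IS}.

\begin{proposition}[Iyudu--Shkarin]\label{domain}
For $J$ acting on $M_3(R)$ and every $n\geq 2$, we have $\dom(J^n)=\dom(J)\cap\dom(J^{-1})$. This set consists of the matrices $M$ such that every square submatrix of $M$ and of $J_2(M)$ is invertible.
\end{proposition}

The proof of Theorem~\ref{main} occupies Sections~\ref{sec:prelim}, \ref{sec:closed} and~\ref{sec:main}. Proposition~\ref{domain} is not needed for it, and is deduced afterwards in Section~\ref{sec:domain}.

\section{Preliminary facts and the diagonal matrices}\label{sec:prelim}

Matrix indices are taken modulo $3$, and each sum runs over all three values of the indices shown under it. We write $\delta_{ik}$ for the Kronecker symbol and set
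$$
\eps_{i,i+1}=1,\qquad \eps_{i,i-1}=-1,\qquad \eps_{ii}=0.
$$
Thus $\eps_{ki}=-\eps_{ik}$ and $\sum_k\eps_{ik}=0$.

\begin{lemma}\label{hex}
If $W\in M_3(R)$ has zero diagonal and each of its rows and columns sums to zero, then $W_{ik}=\eps_{ik}W_{12}$ for all $i,k$.
\end{lemma}

\begin{proof}
The two off-diagonal entries in any row or column are opposite. Hence
$W_{12}=-W_{13}=W_{23}=-W_{21}=W_{31}=-W_{32}$.
\end{proof}

Call $A\in M_3(R)$ \emph{admissible} if it has unit entries and both $A$ and $J_2(A)$ lie in $\dom(J)$. For such a matrix put
$$
B=J_2(A),\qquad P=A^{-1},\qquad Q=B^{-1},\qquad X=J(A),\qquad Y=J(B).
$$
In terms of entries,
$$
B_{mi}=(A_{im})^{-1},\qquad X_{ij}=(P_{ji})^{-1},\qquad Y_{jk}=(Q_{kj})^{-1}.
$$
Define $D=\diag(d_1,d_2,d_3)$ and $E=\diag(e_1,e_2,e_3)$ by
\begin{equation}\label{de}
\begin{aligned}
d_j&=P_{j1}\,\bigl(A_{1,j+1}B_{j+1,2}-A_{1,j-1}B_{j-1,2}\bigr)\,Q_{2j},\\
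e_j&=Q_{j1}\,\bigl(B_{1,j+1}A_{j+1,2}-B_{1,j-1}A_{j-1,2}\bigr)\,P_{2j}.
\end{aligned}
\end{equation}
The matrix $B$ is admissible too, and replacing $A$ by $B$ produces the symmetry
\begin{equation}\label{swap}
A\leftrightarrow B,\qquad P\leftrightarrow Q,\qquad X\leftrightarrow Y,\qquad D\leftrightarrow E.
\end{equation}

The next lemma shows that the choice of the indices $1$ and $2$ in \eqref{de} affects only the sign.

\begin{lemma}\label{alt}
If $A$ is admissible, then for all values of the free indices
\begin{align}
\sum_m\eps_{jm}\,P_{ji}A_{im}B_{mk}Q_{kj}&=\eps_{ik}\,d_j,\label{d}\\
\sum_r\eps_{nr}\,Q_{nj}B_{jr}A_{rm}P_{mn}&=\eps_{jm}\,e_n.\label{e}
\end{align}
\end{lemma}

\begin{proof}
Fix $j$ and let $W_{ik}$ be the left-hand side of \eqref{d}, so that $W_{12}=d_j$. Since $A_{im}B_{mi}=1$,
$$
W_{ii}=\Bigl(\sum_m\eps_{jm}\Bigr)P_{ji}Q_{ij}=0.
$$
Since $PA=BQ=I$ and $\eps_{jj}=0$,
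$$
\sum_iW_{ik}=\sum_m\eps_{jm}\,\delta_{jm}\,B_{mk}Q_{kj}=0,\qquad
\sum_kW_{ik}=\sum_m\eps_{jm}\,P_{ji}A_{im}\,\delta_{mj}=0.
$$
Lemma~\ref{hex} now gives \eqref{d}. Applying \eqref{swap} and renaming the indices gives \eqref{e}.
\end{proof}

\section{Proof of the main results}

\subsection{A closed formula for the inverse of $J(A)$}\label{sec:closed}

\begin{proposition}\label{key}
If $A$ is admissible, then
$$
XDYE=EXDY=YEXD=DYEX=I.
$$
In particular $X$, $Y$, $D$ and $E$ are invertible, and $J(A)^{-1}=D\,J(B)\,E$.
\end{proposition}

\begin{proof}
Multiply \eqref{d} on the left by $X_{ij}$, and \eqref{e} on the left by $Y_{jn}$. This gives
$$
\eps_{ik}\,X_{ij}d_j=\sum_m\eps_{jm}\,A_{im}B_{mk}Q_{kj},\qquad
\eps_{jm}\,Y_{jn}e_n=\sum_r\eps_{nr}\,B_{jr}A_{rm}P_{mn}.
$$
Fix $i,n$ and take $k=i+1$, so that $\eps_{ik}=1$. We substitute these two formulas in turn, and then use $QB=I$, $B_{mk}A_{km}=1$ and $AP=I$:
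\begin{align*}
(XDYE)_{in}=\sum_jX_{ij}d_j\,Y_{jn}e_n
&=\sum_{j,m}A_{im}B_{mk}Q_{kj}\;\eps_{jm}Y_{jn}e_n\\
&=\sum_{j,m,r}\eps_{nr}\,A_{im}B_{mk}\,(Q_{kj}B_{jr})\,A_{rm}P_{mn}\\
&=\eps_{nk}\sum_mA_{im}\,(B_{mk}A_{km})\,P_{mn}
=\eps_{nk}\,\delta_{in}=\delta_{in}.
\end{align*}

The product $EXDY$ is treated by the mirror image of this computation. Multiply \eqref{d} on the right by $Y_{jk}$. In \eqref{e}, interchange the letters $j$ and $m$, change the sign, and multiply on the right by $X_{nj}$. This gives
$$
\eps_{ik}\,d_jY_{jk}=\sum_m\eps_{jm}\,P_{ji}A_{im}B_{mk},\qquad
\eps_{jm}\,e_nX_{nj}=\sum_r\eps_{rn}\,Q_{nm}B_{mr}A_{rj}.
$$
Fix $n,k$ and take $i=k-1$. Then
\begin{align*}
(EXDY)_{nk}=\sum_je_nX_{nj}\,d_jY_{jk}
&=\sum_{j,m}\eps_{jm}e_nX_{nj}\;P_{ji}A_{im}B_{mk}\\
&=\sum_{j,m,r}\eps_{rn}\,Q_{nm}B_{mr}\,(A_{rj}P_{ji})\,A_{im}B_{mk}\\
&=\eps_{in}\sum_mQ_{nm}\,(B_{mi}A_{im})\,B_{mk}
=\eps_{in}\,\delta_{nk}=\delta_{nk}.
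\end{align*}

Thus $XDYE=EXDY=I$, and the other two equalities follow by \eqref{swap}. Each of the four matrices stands first in one of the products and last in another, so it has both a right and a left inverse.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:main}

Let $M\in\dom(J^3)$ and put $A=J^2(M)$, so that $A\in\dom(J)$. Both $J(M)$ and $A$ are values of $J_2$, and therefore have unit entries. The matrix $B=J_2(A)$ equals $J(M)^{-1}$. It is invertible, and its inverse $J(M)$ has unit entries, so $B\in\dom(J)$. Hence $A$ is admissible, with
$$
X=J(A)=J^3(M),\qquad Y=J(B)=J_2(J(M))=M^{-1}.
$$
By Proposition~\ref{key}, the diagonal matrices $D$ and $E$ are invertible and $E\,J^3(M)\,D\,M^{-1}=I$. That is,
$$
J^3(M)=E^{-1}MD^{-1},
$$
and we may take $D_1=E$ and $D_2=D^{-1}$. \qed

\medskip

{\bf Remark.} The two factors are given explicitly by \eqref{de}, with $A=J^2(M)$ and $Q=J(M)$. To compare them with \cite{IS}, take an admissible matrix in the normal form used there:
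$$
A=\begin{pmatrix}1&1&1\\ 1&a&b\\ 1&c&d\end{pmatrix}.
$$
Then \eqref{d} with $(j,i,k)=(1,2,1)$ reads $d_1=P_{12}(b-a)Q_{11}$. Solving for the second column of $P$ gives $P_{12}(b-a)=\zeta^{-1}$, where
$$
\zeta=(d-c)^{-1}(c-1)-(b-a)^{-1}(a-1).
$$
This is the conjugating element that appears in the formula of \cite{IS} for the square of the four-variable map.

\subsection{Domains and the proof of Proposition~\ref{domain}}\label{sec:domain}

We need two standard facts from the theory of quasideterminants \cite{GR}; the second also appears in \cite{IS}. Their proofs are included for completeness.

\begin{lemma}\label{minors}
{\rm (a)} Let $A\in M_3(R)$ be invertible. Then $(A^{-1})_{ji}$ is a unit if and only if deleting row $i$ and column $j$ from $A$ leaves an invertible matrix.

{\rm (b)} A $2\times2$ matrix $C$ with unit entries is invertible if and only if $J_2(C)$ is.
\end{lemma}

\begin{proof}
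(a) Let $T$ be the identity matrix with its $j$-th column replaced by the $i$-th column of $A^{-1}$. Then $AT$ is $A$ with its $j$-th column replaced by the $i$-th standard basis vector. Elementary row and column operations show that $T$ is invertible exactly when $(A^{-1})_{ji}$ is a unit, and that $AT$ is invertible exactly when the stated submatrix is. Since $A$ is invertible, these conditions are equivalent.

(b) Let $C=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$. By elimination, $C$ is invertible exactly when $s=d-ca^{-1}b$ is a unit. Likewise, $J_2(C)$ is invertible exactly when $d^{-1}-b^{-1}ac^{-1}=-d^{-1}s\,b^{-1}ac^{-1}$ is a unit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{domain}]
Let $\mathcal S=\dom(J)\cap\dom(J^{-1})$. Thus $A\in\mathcal S$ means that $A$ has unit entries, $A$ and $J_2(A)$ are invertible, and $A^{-1}$ has unit entries. By Lemma~\ref{minors}(a), the last condition says that all $2\times2$ submatrices of $A$ are invertible. By Lemma~\ref{minors}(b), those of $J_2(A)$ are then invertible as well. So $\mathcal S$ has the description given in the proposition.

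This description is symmetric in $A$ and $J_2(A)$. Hence $J_2$ preserves $\mathcal S$, and every $A\in\mathcal S$ is admissible. By Proposition~\ref{key}, $J_2(A^{-1})=J(A)$ is invertible, so $A^{-1}\in\dom(J^{-1})$. Also $A^{-1}\in\dom(J)$, because $A$ has unit entries. Thus $J_1$ preserves $\mathcal S$ too.

It follows that $J$ permutes $\mathcal S$, and so $\mathcal S\subseteq\dom(J^n)$ for all $n$. Conversely, let $M\in\dom(J^n)$ with $n\geq2$. Then $J(M)$ lies in both $\dom(J)$ and $\dom(J^{-1})$, that is, in $\mathcal S$. Therefore $M=J^{-1}(J(M))\in\mathcal S$.
\end{proof}

\end{document}
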